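\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\colim}{colim}

\title{The homotopical Morita theorem in countably many steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

This note gives a short proof of the homotopical Morita theorem of Segrt
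\cite[Theorem 4.3.1]{Seg} and determines exactly when that theorem holds. The
theorem compares the algebras over a strong monad $T$ on a monoidal model
category $\E$ with the modules over the monoid $T(I)$. The comparison is made
along a monad morphism $\lambda:-\otimes T(I)\to T$, which comes from Kock's
tensorial strength \cite{Kock}.

\emph{As printed, the theorem is false, so it cannot be proved word for word.}
The last paragraph of its proof treats the colimit of a chain of $T$-algebras as
if it were computed in $\E$, and the hypotheses do not justify this. We isolate
what is needed as condition (e) below and show that it is necessary as well as
sufficient. Our proof therefore covers every instance of the printed statement
in which the conclusion is true. With the terminology of
Definition~\ref{defcell}, we prove in Section~\ref{secMorita}

\begin{ThmA}[Homotopical Morita theorem]
Suppose that $\E$ is a cofibrantly generated monoidal model category whose unit
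$I$ is cofibrant, and that $(T,\mu,\eta,\sigma)$ is a strong monad on $\E$ with
the following properties.
\begin{enumerate}
\item[(a)] The model structure of $\E$ transfers along the forgetful functor
$U:\Alg_T\to\E$.
\item[(b)] For cofibrant $X$, the map $\eta_X:X\to TX$ is a cofibration.
\item[(c)] For cofibrant $X,Y$, the map
$\sigma_{X,Y}:X\otimes TY\to T(X\otimes Y)$ is a weak equivalence.
\item[(d)] The image under $U$ of a free cell attachment is a homotopical cell
attachment.
\end{enumerate}
Then $\lambda$ induces a Quillen equivalence between $\Mod_{T(I)}$ and $\Alg_T$
if and only if
\begin{enumerate}
\item[(e)] for each cellular sequence $W_0\to W_1\to\cdots$ of $T$-algebras, the
canonical map $\colim UW_n\to U(\colim W_n)$ is a weak equivalence.
\end{enumerate}
\end{ThmA}

Hypotheses (a)--(d) are those of \cite{Seg}. The further assumption made there,
that the generating cofibrations have cofibrant domains, is not needed.
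Condition (e) is automatic when $T$ preserves colimits of sequences, since $U$
then preserves them too. This is the case for the monads of $\Gamma$-theories,
through which \cite{Seg} approaches the theorem of Schwede \cite{Sch}. In general
(e) cannot be omitted, as we show in Section~\ref{secEx}:

\begin{ThmB}
On chain complexes over a field there is a strong monad which satisfies all the
hypotheses of \cite[Theorem 4.3.1]{Seg}, and for which $\lambda$ does not induce
a Quillen equivalence.
\end{ThmB}

The argument of \cite{Seg} follows the usual pattern for a change of monoid, cf.\
\cite[Proposition 2.7]{BM}. It writes a cofibrant module as a retract of a cell
complex and runs a transfinite induction over the cells. We replace this by one
explicit sequence $M_0\to M_1\to\cdots$, built from factorizations in $\E$
(Proposition~\ref{propres}). The proof becomes an induction over the natural
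numbers followed by a single passage to the colimit, with no cell presentation
of cofibrant modules, no limit ordinals to cross and no retracts. The gluing step
inside the induction is the same as in \cite{Seg}. We also have no use for the
correspondence between strength and enrichment, or for the enriched and tensored
structure of $\Alg_T$, which occupy Chapter~3 and most of Section~4.2 of
\cite{Seg}.

The idea of the resolution is classical. For a topological monoid acting on a
point it is the construction of Dold and Lashof \cite{DL}, and the device of
interleaving two sequences comes from Steenrod's account \cite{St} of Milgram's
classifying space. What we add is its use in the present setting, the necessity
of (e), and the counterexample. The closest later work is that of Berger and
Ratkovic \cite{BR}. They treat pointed excisive model categories, and use a bar
resolution to deduce a property like (d) from the preservation of cofibre
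sequences. Their hypotheses are different, and Theorem~B makes no claim about
their result.

\section{Preliminaries}

This section fixes the terminology and lists the textbook facts used in the proof
of Theorem~A.

\subsection{Model categories}

Our conventions are those of \cite{Hov}. In particular model categories are
complete and cocomplete, and monoidal model categories are closed and satisfy the
pushout-product axiom. A model structure is \emph{transferred} along a right
adjoint if that functor preserves and reflects weak equivalences and fibrations.
The following hold in any model category.
\begin{enumerate}
\item[(M1)] Left Quillen functors preserve weak equivalences between cofibrant
objects \cite[Lemma 1.1.12]{Hov}.
\item[(M2)] Consider two diagrams of cofibrant objects of the form
$A\leftarrow B\to C$, with $B\to C$ a cofibration in both. An objectwise weak
equivalence between them induces a weak equivalence of pushouts
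\cite[Lemma 5.2.6]{Hov}.
\item[(M3)] Consider two sequences $A_0\to A_1\to\cdots$ of cofibrations between
cofibrant objects. An objectwise weak equivalence between them induces a weak
equivalence of colimits \cite[Proposition 15.10.12]{Hir}.
\end{enumerate}

Let $R$ be a monoid in a cofibrantly generated monoidal model category $\E$, and
suppose that $I$ is cofibrant and that the unit $I\to R$ is a cofibration. Then
the category $\Mod_R$ of right $R$-modules has a transferred model structure
\cite[Proposition 2.7(a)]{BM}. We omit the forgetful functor $\Mod_R\to\E$ from
the notation. It preserves colimits and cofibrations, because it has a right
adjoint $\underline{\E}(R,-)$, which preserves acyclic fibrations since $R$ is
cofibrant.

\subsection{Cell attachments}

Let $T$ be a monad on $\E$, with free functor $F:\E\to\Alg_T$. The first two
notions below are taken from \cite[Sections 2.2 and 2.5]{Seg}.

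\begin{definition}\label{defcell}
Consider commutative squares
\[
\xymatrix{FX\ar[r]\ar[d]_{Fi}&W\ar[d]&&A\ar[r]\ar[d]&B\ar[d]\\
FY\ar[r]&W'&&A'\ar[r]&B'}
\]
in $\Alg_T$ and in $\E$ respectively.
\begin{enumerate}
\item The left square is a \emph{free cell attachment} if it is a pushout, $i$ is
a cofibration, and $X$, $Y$, $UW$ are cofibrant. Then $W\to W'$ is called a
\emph{free cell extension}.
\item The right square is a \emph{homotopical cell attachment} if its four
objects are cofibrant, its vertical maps are cofibrations, and
$B\cup_AA'\to B'$ is a weak equivalence.
\item A \emph{cellular sequence} is a sequence $W_0\to W_1\to\cdots$ of free cell
extensions, indexed by the natural numbers, with $W_0=F\varnothing$.
\end{enumerate}
\end{definition}

\section{Tensorial strength}

In this section we construct the adjunction of Theorem~A. The formulas are those
of \cite[Section 4.2]{Seg}, but we check them directly from the axioms.

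\subsection{The monoid $T(I)$}

We suppress the associativity and unit isomorphisms of $\E$.

\begin{definition}
A \emph{strong monad} is a monad $(T,\mu,\eta)$ with a natural map
$\sigma_{X,Y}:X\otimes TY\to T(X\otimes Y)$ such that
\begin{align*}
\sigma_{I,Y}&=\id, &
\sigma_{X\otimes Y,Z}&=\sigma_{X,Y\otimes Z}\,(X\otimes\sigma_{Y,Z}),\\
\sigma_{X,Y}\,(X\otimes\eta_Y)&=\eta_{X\otimes Y}, &
\sigma_{X,Y}\,(X\otimes\mu_Y)&=\mu_{X\otimes Y}\,T\sigma_{X,Y}\,\sigma_{X,TY}.
\end{align*}
\end{definition}

Put $R=T(I)$, $\lambda_X=\sigma_{X,I}:X\otimes R\to TX$, $e=\eta_I$ and
$m=\mu_I\lambda_R$.

\begin{lemma}\label{lemmonoid}
The triple $(R,m,e)$ is a monoid and $\lambda:-\otimes R\to T$ is a morphism of
monads. Each $T$-algebra $(A,\xi)$ gives an $R$-module
$\lambda^*(A,\xi)=(A,\xi\lambda_A)$.
\end{lemma}

\begin{proof}
The last three axioms and the naturality of $\lambda$ give
\begin{equation}\label{eqlambda}
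\lambda_X(X\otimes e)=\eta_X,\qquad
\lambda_X(X\otimes m)=\mu_X\,T\lambda_X\,\lambda_{X\otimes R}
=\mu_X\,\lambda_{TX}\,(\lambda_X\otimes R).
\end{equation}
Hence $a=\xi\lambda_A$ satisfies $a(A\otimes e)=\id$ and
\[
a(A\otimes m)=\xi\,T\xi\,\lambda_{TA}(\lambda_A\otimes R)=a(a\otimes R).
\]
For the algebra $FI$ we have $a=m$, so $m$ is associative with right unit $e$.
Also $m(e\otimes R)=\mu_I\,T\eta_I\,\lambda_I=\id$. Finally, \eqref{eqlambda}
says that $\lambda$ is a morphism of monads.
\end{proof}

\subsection{The adjunction}

From here to the end of Section~\ref{secMorita}, $\E$ and $T$ are as in
Theorem~A and satisfy (a)--(d). By (b), $e$ is a cofibration, so $\Mod_R$ has its
transferred model structure.

For a module $(M,a)$, let $\lambda_!M$ be the coequalizer in $\Alg_T$ of the maps
$Fa$ and $\mu_MT\lambda_M$ from $F(M\otimes R)$ to $FM$. A map $FM\to A$
coequalizes them exactly when the corresponding map $M\to\lambda^*A$ is
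$R$-linear. So $\lambda_!$ is left adjoint to $\lambda^*$, and we write
$u_M:M\to\lambda^*\lambda_!M$ for the unit.

\begin{lemma}\label{lemadj}
\begin{enumerate}
\item We have $\lambda_!(X\otimes R)=FX$ and $u_{X\otimes R}=\lambda_X$.
\item The pair $(\lambda_!,\lambda^*)$ is a Quillen adjunction. It is a Quillen
equivalence if and only if $u_M$ is a weak equivalence for each cofibrant module
$M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $\lambda^*$ does not change underlying objects, so $\lambda_!$ takes
free modules to free algebras. The unit at $X\otimes R$ is the $R$-linear
extension of $\eta_X$, which is $\lambda_X$ by \eqref{eqlambda}.

For the same reason, $\lambda^*$ preserves and reflects fibrations and weak
equivalences. The adjoint of $f:\lambda_!M\to A$ is $\lambda^*f\circ u_M$. So if
$u_M$ is a weak equivalence, then $f$ is one exactly when its adjoint is. For the
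converse, take $f$ to be a fibrant replacement of $\lambda_!M$.
\end{proof}

\section{Morita theory}\label{secMorita}

We first resolve an arbitrary module by a sequence of free attachments, and then
deduce Theorem~A.

\subsection{The Dold--Lashof resolution}

\begin{prop}\label{propres}
For each $R$-module $N$ there are modules $\varnothing=M_0\to M_1\to\cdots$ and a
weak equivalence of modules $M_\infty=\colim M_n\to N$, such that each step is a
pushout of modules
\begin{equation}\label{eqstep}
\vcenter{\xymatrix{M_n\otimes R\ar[r]^-{a_n}\ar[d]_{i_n\otimes R}&M_n\ar[d]\\
X_n\otimes R\ar[r]&M_{n+1}}}
\end{equation}
where $a_n$ is the action and $i_n:M_n\to X_n$ is a cofibration between cofibrant
objects of $\E$. In particular, the maps $M_n\to M_{n+1}$ are cofibrations of
modules and $M_\infty$ is a cofibrant module.
\end{prop}

\begin{proof}
Suppose given a module map $p_n:M_n\to N$ with $M_n$ cofibrant in $\E$, starting
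from $\varnothing\to N$. Factor $p_n$ \emph{in $\E$} as a cofibration
$i_n:M_n\to X_n$ followed by a weak equivalence $q_n:X_n\to N$, and define
$M_{n+1}$ by \eqref{eqstep}. The map $p_n$ and the $R$-linear extension of $q_n$
agree on $M_n\otimes R$, so they define $p_{n+1}:M_{n+1}\to N$.

Let $j_n$ be the composite of $X_n\otimes e$ with $X_n\otimes R\to M_{n+1}$. Then
$j_ni_n$ is the map $M_n\to M_{n+1}$, and $p_{n+1}j_n=q_n$. The square
\[
\xymatrix@C=1.8cm{X_n\cup_{M_n}(M_n\otimes R)\ar[r]^-{(\id,\,i_na_n)}
\ar[d]_{i_n\Box e}&X_n\ar[d]^{j_n}\\ X_n\otimes R\ar[r]&M_{n+1}}
\]
is a pushout in $\E$. Indeed, for this square as for \eqref{eqstep}, a map from
the pushout to an object $Z$ amounts to a map $g:X_n\otimes R\to Z$ with
$g(i_n\otimes R)=g(X_n\otimes e)\,i_na_n$. By the pushout-product axiom $j_n$ is
therefore a cofibration. So $M_{n+1}$ is cofibrant in $\E$ and the construction
continues.

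We obtain a sequence of cofibrations in $\E$ over $N$,
\[
M_0\xrightarrow{i_0}X_0\xrightarrow{j_0}M_1\xrightarrow{i_1}X_1
\xrightarrow{j_1}\cdots,
\]
whence $M_\infty=\colim X_n$. Since all $q_n$ are weak equivalences, each
$X_n\to X_{n+1}$ is an acyclic cofibration, and hence so is $X_0\to M_\infty$.
The composite $X_0\to M_\infty\to N$ is $q_0$, so $M_\infty\to N$ is a weak
equivalence.
\end{proof}

\subsection{Homotopical Morita theorem}

\begin{proof}[Proof of Theorem A]
\emph{Condition (e) is sufficient.} Let $N$ be a cofibrant module, resolved as in
Proposition~\ref{propres}. By (M1), $\lambda_!M_\infty\to\lambda_!N$ is a weak
equivalence. By Lemma~\ref{lemadj} it is therefore enough to show that
$u_{M_\infty}$ is a weak equivalence.

Put $W_n=\lambda_!M_n$. Applying $\lambda_!$ to \eqref{eqstep} exhibits $W_{n+1}$
as the pushout of $W_n\leftarrow FM_n\to FX_n$. We show by induction that $UW_n$
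is cofibrant and that $u_{M_n}:M_n\to UW_n$ is a weak equivalence. For $n=0$ this
map is $\lambda_\varnothing:\varnothing\to T\varnothing$, and (b) and (c) apply.

If the claim holds for $n$, the pushout defining $W_{n+1}$ is a free cell
attachment. By (d), $TM_n\to TX_n$ and $UW_n\to UW_{n+1}$ are cofibrations
between cofibrant objects. By naturality, $u_{M_{n+1}}$ is the composite
\[
M_n\cup_{M_n\otimes R}(X_n\otimes R)\longrightarrow UW_n\cup_{TM_n}TX_n
\longrightarrow UW_{n+1}.
\]
The first map is induced by $u_{M_n}$, $\lambda_{M_n}$ and $\lambda_{X_n}$, so it
is a weak equivalence by (c) and (M2). The second is a weak equivalence by (d).
This completes the induction and shows that $(W_n)$ is a cellular sequence.

Finally, $u_{M_\infty}$ is the composite
\[
\colim M_n\longrightarrow\colim UW_n\longrightarrow U(\colim W_n),
\]
whose factors are weak equivalences by (M3) and (e) respectively.

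\medskip
\emph{Condition (e) is necessary.} Assume that $(\lambda_!,\lambda^*)$ is a
Quillen equivalence, and let $(W_n)$ be any cellular sequence. It consists of
cofibrations between cofibrant algebras, and by (d) the sequence $(UW_n)$
consists of cofibrations between cofibrant objects. By successive factorizations
in $\Mod_R$, choose a sequence $(Q_n)$ of cofibrations between cofibrant modules
and compatible weak equivalences $g_n:Q_n\to\lambda^*W_n$.

By Lemma~\ref{lemadj} the adjoints $\lambda_!Q_n\to W_n$ are weak equivalences,
and by (M3) so is $\lambda_!(\colim Q_n)\to\colim W_n$. By Lemma~\ref{lemadj}
again, so is its adjoint
\[
\colim Q_n\xrightarrow{\ \colim g_n\ }\colim UW_n\longrightarrow U(\colim W_n).
\]
The first factor is a weak equivalence by (M3) in $\E$, hence so is the second.
\end{proof}

\begin{rem}
\begin{enumerate}
\item We used (b) only for $X=\varnothing$ and $X=I$, and (c) only for $Y=I$.
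Cofibrant generation served only to provide the model structure on $\Mod_R$.
\item To continue an induction beyond a limit ordinal by means of (d), one must
know that $U(\colim W_n)$ is cofibrant, and (e) does not give this. The question
does not arise above, because the resolution stops at its first colimit.
\end{enumerate}
\end{rem}

\section{A counterexample}\label{secEx}

This section proves Theorem~B, and nothing in the proof of Theorem~A depends on
it. The example rests on the familiar fact that Tate cohomology vanishes on free
modules but does not commute with colimits of complexes.

Let $\E$ be the category of unbounded chain complexes over a field $k$. It is a
monoidal model category whose weak equivalences are the quasi-isomorphisms and
whose cofibrations are the injections, so all objects are cofibrant. Its
generating cofibrations are the maps $S^{n-1}\to D^n$, and its generating acyclic
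cofibrations are the maps $0\to D^n$ \cite[Sections 2.3 and 4.2]{Hov}. Here $S^n$
is $k$ in degree $n$ and $D^n$ is the cone on $S^{n-1}$.

\subsection{The Tate complex}

Let $\Lambda=k[x]/(x^2)$, and let $C$ be the acyclic complex
$\cdots\xrightarrow{x}\Lambda\xrightarrow{x}\Lambda\xrightarrow{x}\cdots$ with
$\Lambda$ in every degree. For a complex $M$ of $\Lambda$-modules, let
$\Phi M=\Hom_\Lambda(C,M)$ be the Hom complex. In each degree it is the product
$\prod_{j\in\mathbb Z}M_j$, so $\Phi$ is exact and preserves $\aleph_1$-filtered
colimits. For $0\le n\le\infty$, let $P_n$ be the complex with $\Lambda$ in the
degrees $0\le j<n$, zero elsewhere, and differential $x$. Thus $P_0=0$ and
$P_\infty=\colim P_n$.

\begin{lemma}\label{lemtate}
The complexes $\Phi(X\otimes\Lambda)$, for $X\in\E$, and $\Phi P_n$, for
$n<\infty$, are acyclic. The complex $\Phi P_\infty$ is not acyclic.
\end{lemma}

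\begin{proof}
As complexes of $\Lambda$-modules, $X\otimes\Lambda\cong\Hom_k(\Lambda,X)$. Hence
$\Phi(X\otimes\Lambda)\cong\Hom_k(C,X)$, which is acyclic because $C$ is
contractible over $k$. The claim for $P_n$ follows by induction, since
$P_{n+1}/P_n=S^n\otimes\Lambda$. The projection $C\to P_\infty$ is a cycle of
$\Phi P_\infty$. It is the identity in degree $0$, whereas a null-homotopic map
has its image in $xP_\infty$. So it is not a boundary.
\end{proof}

\subsection{The monad}

Let $\A$ be the comma category of triples $(M,N,\varphi)$, where $M$ is a complex
of $\Lambda$-modules, $N\in\E$, and $\varphi:\Phi M\to N$ is a chain map. Limits
in $\A$ are computed componentwise. The colimit of a diagram
$(M_i,N_i,\varphi_i)$ has first component $M=\colim M_i$, and its second
component is the pushout of $\Phi M\leftarrow\colim\Phi M_i\to\colim N_i$.
Therefore the functor
\[
U:\A\to\E,\qquad U(M,N,\varphi)=M\oplus N,
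\]
preserves finite colimits and $\aleph_1$-filtered colimits. It also reflects
isomorphisms.

Letting $x$ act by zero on $N$ lifts $U$ to complexes of $\Lambda$-modules. This
lift has the left adjoint
\[
LP=(P,\ \Phi P\oplus P/xP,\ \text{inclusion}).
\]
So $U$ has the left adjoint $FX=L(X\otimes\Lambda)$. A right adjoint which
reflects isomorphisms and preserves coequalizers, and whose domain has them, is
monadic by Beck's theorem \cite[Theorem 4.4.4]{Bor}. We may thus identify $\A$
with $\Alg_T$ for the monad $T=UF$, that is,
\[
TX=(X\otimes\Lambda)\oplus\Phi(X\otimes\Lambda)\oplus X.
\]
Its unit is $v\mapsto(v\otimes1,0,v)$. Let
$\alpha_X:TX\otimes\Lambda\to X\otimes\Lambda$ be the $\Lambda$-linear extension
of the projection $TX\to X\otimes\Lambda$. On the three summands of $T(TX)$, the
multiplication $\mu_X$ is given by $\alpha_X$, by $\Phi\alpha_X$, and by the
projection of $TX$ onto its last two summands.

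Define a natural map $\theta:Z\otimes\Phi M\to\Phi(Z\otimes M)$ by
$\theta(z\otimes f)(c)=z\otimes f(c)$, and put
\[
\sigma_{Z,X}=\id\oplus\theta\oplus\id:Z\otimes TX\to T(Z\otimes X).
\]
The three axioms not involving $\mu$ are immediate. The fourth holds on the first
summand because $\alpha_{Z\otimes X}(\sigma_{Z,X}\otimes\Lambda)=Z\otimes\alpha_X$.
It holds on the second by this identity and the naturality of $\theta$, and on
the third because $\sigma$ respects the summands. So $T$ is a strong monad.

\begin{proof}[Proof of Theorem B]
We check that $T$ satisfies (a)--(d) but not (e). Theorem~A then shows that
$\lambda$ does not induce a Quillen equivalence.

(a) By Kan's transfer theorem \cite[Theorem 11.3.2]{Hir}, two things suffice: the
free algebras on the domains of the generating maps are small, and $U$ takes
transfinite composites of pushouts of the maps $F0\to FD^n$ to weak equivalences.
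The first holds because $U$ preserves $\aleph_1$-filtered colimits. For the
second, such a composite has the form $W\to W\sqcup FD$, with $D$ a direct sum of
complexes $D^n$. Its underlying map is the inclusion $UW\to UW\oplus TD$, and
$TD$ is acyclic by Lemma~\ref{lemtate}.

(b) The unit is injective.

(c) The map $\sigma_{Z,X}$ is the identity on the outer summands. On the middle
summand its source and target are acyclic, by Lemma~\ref{lemtate}.

(d) The functor $T$ preserves injections and $U$ preserves pushouts. So the image
of a free cell attachment is a pushout along an injection.

Failure of (e). The complex $P_{n+1}$ is obtained from $P_n$ by a pushout of
$S^{n-1}\otimes\Lambda\to D^n\otimes\Lambda$. Since $L$ is a left adjoint and
$L(X\otimes\Lambda)=FX$, the algebras $W_n=LP_n$ form a cellular sequence with
colimit $LP_\infty$. The map $\colim UW_n\to ULP_\infty$ has
\[
\colim\Phi P_n\longrightarrow\Phi P_\infty
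\]
as a direct summand. By Lemma~\ref{lemtate} the source of this summand is acyclic
and its target is not.
\end{proof}

\begin{center}\textbf{Abstract}\end{center}

\noindent A Dold--Lashof resolution reduces the homotopical Morita theorem for
strong monads to an induction over the natural numbers. Under the hypotheses of
Segrt's thesis, algebras over $T$ and modules over $T(I)$ are Quillen equivalent
via the strength exactly when the forgetful functor preserves colimits of
cellular sequences up to weak equivalence. An example built from the Tate complex
shows that this condition, absent from the original statement, cannot be dropped.

\medskip
\noindent\textbf{Key-words}: Morita theory, strong monad, Quillen equivalence,
Dold--Lashof construction.

\end{document}
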